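\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph{*}), ref=(\alph{*})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{On the values of Daugavet indices of thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haller, Langemets, Lima, Nadel, and Rueda Zoca proved that every number in
$[0,2]$ is the common value of the three Daugavet indices of thickness of some
Banach space. We give a short elementary proof: for $0<\theta\le 1$, all three
indices of $C[0,1]$ with the norm $\theta\|f\|_\infty+(1-\theta)|f(0)|$ equal
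$2\theta$. The same argument shows that the infimum of the diameters of convex
combinations of slices is $2\theta$, and for $\theta=1/2$ it answers Ivakhno's
question on the radius and the diameter of slices with the optimal constant.
We also derive the value of the indices of an $\ell_p$-sum of two spaces with
the Daugavet property directly from the Daugavet equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A real Banach space $X$ has the \emph{Daugavet property} if every rank-one
operator $T$ on $X$ satisfies the Daugavet equation $\|I+T\|=1+\|T\|$. The
failure of this property can be measured by how well large parts of the unit
ball fit into balls centred on the unit sphere. For $x\in X$ and a nonempty
bounded set $A\subset X$, put
\[
  \rho(x,A):=\sup_{a\in A}\|x-a\|.
\]
The \emph{Daugavet indices of thickness} of $X$ are
\[
  \T^s(X):=\inf_{x,S}\rho(x,S),\qquad
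  \T(X):=\inf_{x,W}\rho(x,W),\qquad
  \T^{cc}(X):=\inf_{x,C}\rho(x,C).
\]
Here $x$ runs over the unit sphere, $S$ over the slices of the unit ball, $W$
over its nonempty relatively weakly open subsets, and $C$ over the convex
combinations of such subsets. The index $\T$ is due to Rueda Zoca \cite{RZ18},
and the other two were introduced by Haller, Langemets, Lima, Nadel, and Rueda
Zoca \cite{HLLNR}. The definitions give
\begin{equation}\label{eq:chain}
  0\le \T^{cc}(X)\le \T(X)\le \T^s(X)\le 2,
\end{equation}
and each index equals $2$ exactly when $X$ has the Daugavet property
\cite{KSSW,Shv}.

Our main concern is the first of the following three theorems of \cite{HLLNR},
but we prove all of them in full.
\begin{enumerate}
\item\label{it:range} For each $r\in[0,2]$, some Banach space has all three
  indices equal to $r$ \cite[Theorem~2.7]{HLLNR}.
\item\label{it:sum} If $X$ and $Y$ have the Daugavet property and
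  $1<p<\infty$, then all three indices of $X\oplus_p Y$ equal $2^{1/p}$
  \cite[Theorem~2.6]{HLLNR}.
\item\label{it:radius} There is a Banach space in which all slices of the unit
  ball have radius one, while the diameters of the slices determined by one
  functional have infimum at most $\sqrt2$ \cite[Theorem~3.7]{HLLNR}.
\end{enumerate}

The original proof of \ref{it:range} treats $r=0,1,2$ separately and needs two
further constructions. For $0<r<1$ it renorms $c_0\oplus\mathbb R$ through the
dual ball and studies the extreme points of that ball. For $1<r<2$ it appeals
to \ref{it:sum}, which in turn rests on estimates for absolute sums and on
Shvydkoy's characterization of the Daugavet property \cite{Shv}.

Statement \ref{it:radius} answers a question of Ivakhno \cite[p.~96]{Iv}, and
its proof uses the predual of the James tree space $JT_\infty$. Rueda Zoca
\cite[Theorem~1.1]{RZ23} lowered $\sqrt2$ to $1$ by means of an $\ell_1$-sum of
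tree spaces. L\'opez-P\'erez, Mart\'inez Va\~n\'o, and Rueda Zoca
\cite[Theorem~1.1]{LMR} obtained the constant $1$ in a space where even the
nonempty relatively weakly open subsets of the unit ball have radius one. Their
space is an $\ell_1$-sum of renormings built from a convex set of Argyros,
Odell, and Rosenthal.

In Section~\ref{sec:renorming} we prove \ref{it:range} with one explicit family
of norms on $C[0,1]$, which covers all $r\in(0,2]$ at once (see
Theorem~\ref{thm:range}). The proof uses neither direct sums nor any result on
the Daugavet property. Its only tool is the insertion of a narrow spike into a
continuous function. This device is classical, being the usual way to see that
$C[0,1]$ has the Daugavet property (see \cite{KSSW,Wer}). Our observation is
that the spike does not affect an additional term $|f(0)|$ in the norm, and
that the weight of this term determines the indices.

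Section~\ref{sec:sums} contains a short proof of \ref{it:sum}, which is
independent of the rest of the paper. In Section~\ref{sec:remarks} we return to
the norms of Section~\ref{sec:renorming} and deduce \ref{it:radius}, together
with the improvements from \cite{RZ23} and \cite{LMR} just described, from a
single computation (see Theorem~\ref{thm:radius}).

We work with nonzero real Banach spaces, and write $B_X$, $S_X$, and $X^*$ for
the closed unit ball, the unit sphere, and the dual of $X$. The \emph{slice}
determined by $x^*\in S_{X^*}$ and $\alpha>0$ is
\[
  S(B_X,x^*,\alpha):=\{x\in B_X: x^*(x)>1-\alpha\}.
\]
A \emph{convex combination} of sets $A_1,\dots,A_n$ is a set
$\sum_{i=1}^n\lambda_iA_i$ with $\lambda_i\ge0$ and $\sum_{i=1}^n\lambda_i=1$.
The \emph{radius} of $A$ is $\rad(A):=\inf_{x\in X}\rho(x,A)$.

\section{Daugavet indices in renormings of
\texorpdfstring{$C[0,1]$}{C[0,1]}}\label{sec:renorming}

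For $0<\theta\le1$, let $X_\theta$ be the space $C[0,1]$ with the norm
\[
  \|f\|_\theta:=\theta\|f\|_\infty+(1-\theta)|f(0)|.
\]
Since
\begin{equation}\label{eq:equiv}
  \theta\|f\|_\infty\le\|f\|_\theta\le\|f\|_\infty,
\end{equation}
this is a Banach space with the same weak topology as $C[0,1]$. We have
$|f(0)|\le\|f\|_\theta$, with equality for the constant function $\mathbf 1$,
so the functional $\varphi(f):=f(0)$ has norm one on $X_\theta$.

\begin{theorem}\label{thm:range}
For every $r\in[0,2]$ there is a Banach space $X$ with
\[
  \T^s(X)=\T(X)=\T^{cc}(X)=r.
\]
If $r>0$, one can take $X=X_{r/2}$.
\end{theorem}

The lower estimate comes from the following lemma.

\begin{lemma}\label{lem:spike}
Let $X=X_\theta$, let $W_1,\dots,W_n$ be nonempty relatively weakly open
subsets of $B_X$, and let $\lambda_1,\dots,\lambda_n\ge0$. For every $g\in X$
and $\varepsilon>0$ there are $h_i\in W_i\cap S_X$ such that
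\[
  \Big\|g-\sum_{i=1}^n\lambda_ih_i\Big\|_\infty
  >\|g\|_\infty+\sum_{i=1}^n\lambda_i\|h_i\|_\infty-\varepsilon.
\]
\end{lemma}

\begin{proof}
As $X$ is infinite-dimensional, a weak neighbourhood of a point contains a line
through that point. Hence we can pick $f_i\in W_i\cap S_X$.

Choose a sign $\sigma\in\{-1,1\}$ and an open interval $J\subset(0,1)$ on which
$\sigma g>\|g\|_\infty-\varepsilon$. Take continuous functions
$u_k\colon[0,1]\to[0,1]$, $k\in\mathbb N$, with pairwise disjoint supports
contained in $J$, and points $t_k\in J$ with $u_k(t_k)=1$. Define
\[
  f_{i,k}:=(1-u_k)f_i-\sigma\|f_i\|_\infty u_k.
\]
Then $|f_{i,k}|\le\|f_i\|_\infty$ everywhere and
$f_{i,k}(t_k)=-\sigma\|f_i\|_\infty$, so $\|f_{i,k}\|_\infty=\|f_i\|_\infty$.
Also $f_{i,k}(0)=f_i(0)$, and therefore $f_{i,k}\in S_X$.

As $k\to\infty$, the bounded sequence $(f_{i,k})_k$ converges to $f_i$
pointwise, and hence weakly by dominated convergence. Fix $k$ so large that
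$h_i:=f_{i,k}\in W_i$ for all $i$. Then
\[
  \sigma\Big(g-\sum_{i=1}^n\lambda_ih_i\Big)(t_k)
  =\sigma g(t_k)+\sum_{i=1}^n\lambda_i\|h_i\|_\infty,
\]
and $\sigma g(t_k)>\|g\|_\infty-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For $r=0$ take $X=\ell_1$, where every $x\in B_X$ with $x_1>1-\alpha$ satisfies
$\|x-e_1\|<2\alpha$. Now let $r>0$, $\theta=r/2$, and $X=X_\theta$. By
\eqref{eq:chain}, it suffices to show that $\T^{cc}(X)\ge2\theta$ and
$\T^s(X)\le2\theta$.

Let $C$ be a convex combination of nonempty relatively weakly open subsets of
$B_X$. By \eqref{eq:equiv}, every element of $S_X$ has supremum norm at least
one. Thus Lemma~\ref{lem:spike} gives
\begin{equation}\label{eq:far}
  \sup_{h\in C}\|g-h\|_\infty\ge\|g\|_\infty+1
  \qquad\text{for all } g\in X.
\end{equation}
For $g\in S_X$ the right-hand side is at least $2$, so $\rho(g,C)\ge2\theta$ by
\eqref{eq:equiv}. Hence $\T^{cc}(X)\ge2\theta$.

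Next, every $f\in S(B_X,\varphi,\alpha)$ satisfies $1-\alpha<f(0)\le1$, and so
\[
  \theta\|f\|_\infty\le1-(1-\theta)(1-\alpha)\le\theta+\alpha.
\]
Two functions $f,g$ in this slice therefore satisfy
$\|f-g\|_\theta\le2(\theta+\alpha)+\alpha$, that is,
\begin{equation}\label{eq:small}
  \diam S(B_X,\varphi,\alpha)\le2\theta+3\alpha.
\end{equation}
The slice contains the norm-one function $\mathbf 1$. Hence
$\T^s(X)\le2\theta+3\alpha$ for every $\alpha>0$.
\end{proof}

The same two inequalities yield \cite[Corollary~2.9]{HLLNR}, which settled a
question from \cite{HLN}.

\begin{corollary}\label{cor:diam}
Let $0<\delta\le2$ and $X=X_{\delta/2}$. Every convex combination of slices of
$B_X$ has diameter at least $\delta$, and
\[
  \inf_{\alpha>0}\diam S(B_X,\varphi,\alpha)=\delta.
\]
\end{corollary}

\begin{proof}
Let $C$ be a convex combination of slices. Taking $g=0$ in \eqref{eq:far}, we
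get $\sup_{h\in C}\|h\|_\infty\ge1$. Letting $g$ run over $C$ in
\eqref{eq:far}, we then get $\sup_{g,h\in C}\|g-h\|_\infty\ge2$. So
$\diam C\ge\delta$ by \eqref{eq:equiv}. The rest is \eqref{eq:small}.
\end{proof}

\section{Daugavet indices in
\texorpdfstring{$\ell_p$}{lp}-sums}\label{sec:sums}

We now turn to the theorem on direct sums.

\begin{theorem}\label{thm:sum}
Let $X$ and $Y$ have the Daugavet property, let $1<p<\infty$, and let
$Z=X\oplus_pY$. Then $\T^s(Z)=\T(Z)=\T^{cc}(Z)=2^{1/p}$.
\end{theorem}

The only result we quote is Bourgain's lemma \cite[Lemma~II.1]{GGMS}:
\emph{in any Banach space, each nonempty relatively weakly open subset of the
unit ball contains a convex combination of slices of the unit ball.} The
Daugavet equation enters through a homogeneous form of
\cite[Lemma~2.2]{KSSW}, whose proof we include.

\begin{lemma}\label{lem:daugavet}
Let $X$ have the Daugavet property, and let $x\in X$, $x^*\in X^*$, and
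$a\ge0$. There is a sequence $(u_k)$ in $B_X$ with
\[
  x^*(u_k)\to\|x^*\|\qquad\text{and}\qquad\|x-au_k\|\to\|x\|+a.
\]
\end{lemma}

\begin{proof}
We may assume that $\|x^*\|=1$, since the first condition is void for $x^*=0$.
If $x=0$ or $a=0$, any sequence in $B_X$ with $x^*(u_k)\to1$ will do. Otherwise
we may divide by $a$ and assume that $a=1$. The Daugavet equation for the
operator $u\mapsto-x^*(u)x$ gives $u_k\in B_X$ with
\[
  \|u_k-x^*(u_k)x\|\to1+\|x\|,
\]
and after a change of signs $x^*(u_k)\ge0$. The left-hand side is at most
$1+x^*(u_k)\|x\|$. Hence $x^*(u_k)\to1$, and then $\|u_k-x\|\to1+\|x\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
For $z=(x,y)\in Z$ write $|z|:=\|x\|+\|y\|$, so that
\begin{equation}\label{eq:holder}
  2^{1/p-1}|z|\le\|z\|\le|z|.
\end{equation}
We claim that, for every $z=(x,y)\in Z$, every $\lambda\ge0$, and every slice
$S=S(B_Z,(x^*,y^*),\alpha)$,
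\begin{equation}\label{eq:step}
  \sup_{w\in S}|z-\lambda w|\ge|z|+\lambda.
\end{equation}
Choose $a,b\ge0$ with $a^p+b^p=1$ and $a\|x^*\|+b\|y^*\|=1$. Apply
Lemma~\ref{lem:daugavet} to $(x,x^*,\lambda a)$ and to $(y,y^*,\lambda b)$, and
call the resulting sequences $(u_k)$ and $(v_k)$. Then $w_k:=(au_k,bv_k)$ lies
in $S$ for large $k$, and $|z-\lambda w_k|\to|z|+\lambda(a+b)$. As $a+b\ge1$,
the claim follows.

Let $z\in S_Z$ and let $C$ be a convex combination of nonempty relatively
weakly open subsets of $B_Z$. By Bourgain's lemma, $C$ contains a convex
combination $\sum_{i=1}^n\lambda_iS_i$ of slices. Applying \eqref{eq:step} once
for each slice, we obtain
\[
  \sup_{w\in C}|z-w|
  \ge\sup_{w_1\in S_1}\cdots\sup_{w_n\in S_n}
     \Big|z-\sum_{i=1}^n\lambda_iw_i\Big|
  \ge|z|+\sum_{i=1}^n\lambda_i\ge2.
\]
By \eqref{eq:holder}, $\rho(z,C)\ge2^{1/p}$. Thus $\T^{cc}(Z)\ge2^{1/p}$.

Finally, fix $x\in S_X$, $y^*\in S_{Y^*}$, and $0<\alpha<1$. If
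$(u,v)\in S(B_Z,(0,y^*),\alpha)$, then $\|u\|^p\le1-(1-\alpha)^p\le p\alpha$,
and so
\[
  \|(x,0)-(u,v)\|\le\|(x,-v)\|+\|u\|\le2^{1/p}+(p\alpha)^{1/p}.
\]
Hence $\T^s(Z)\le2^{1/p}$, and \eqref{eq:chain} completes the proof.
\end{proof}

\begin{remark}
The ingredients of this proof are known. The slice in the upper estimate and
the comparison \eqref{eq:holder} are those of
\cite[Propositions~2.4 and~2.2]{HLLNR}, and handling a convex combination one
slice at a time goes back to Shvydkoy \cite[Lemma~3]{Shv}. Haller and Ostrak
\cite[Section~3]{HO} give a related lower estimate for absolute sums, starting
from the weak-topology characterizations of the Daugavet property. What
shortens the argument here is that \eqref{eq:step} holds for all $z$ and
$\lambda$ and so can be iterated as it stands.
\end{remark}

\section{Remarks on the radius of slices}\label{sec:remarks}

Following Ivakhno \cite{Iv}, a Banach space has the \emph{$r$-big slice
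property} if all slices of its unit ball have radius one. He asked whether the
slices must then have diameter two. The spaces of Section~\ref{sec:renorming}
show that the infimum of their diameters can be any number in $[1,2]$. No
smaller value is possible, because $\rad(A)\le\diam(A)$.

\begin{theorem}\label{thm:radius}
Let $1/2\le\theta\le1$ and $X=X_\theta$. Every nonempty relatively weakly open
subset of $B_X$ has radius one, and
\[
  \inf_{\alpha>0}\diam S(B_X,\varphi,\alpha)=2\theta.
\]
In particular, $X_{1/2}$ has the $r$-big slice property, and for this space the
infimum equals $1$.
\end{theorem}

\begin{proof}
The formula for the diameters is part of Corollary~\ref{cor:diam}. Let $W$ be a
nonempty relatively weakly open subset of $B_X$, and let $g\in X$ and
$\varepsilon>0$. Lemma~\ref{lem:spike} with $n=1$ gives $h\in W\cap S_X$ with
$\|g-h\|_\infty>\|g\|_\infty+\|h\|_\infty-\varepsilon$. Therefore
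\begin{align*}
  \|g-h\|_\theta
  &\ge\theta\big(\|g\|_\infty+\|h\|_\infty-\varepsilon\big)
      +(1-\theta)\big(|h(0)|-|g(0)|\big)\\
  &=1-\theta\varepsilon+\theta\|g\|_\infty-(1-\theta)|g(0)|
  \ge1-\varepsilon,
\end{align*}
where the last step uses $\theta\ge1-\theta$. Thus $\rad(W)\ge1$, and the
reverse inequality holds because $W\subset B_X$.
\end{proof}

\begin{remark}
For $1/2\le\theta<1$, all three indices of $X_\theta$ are at least one,
although $B_{X_\theta}$ has slices of diameter less than two. So a single space
answers in the negative the three questions listed before
\cite[Remark~3.6]{HLLNR}. The one about weakly open sets was left open there
and was first answered in \cite[Theorem~1.2]{RZ23}.
\end{remark}

\begin{remark}
The predual of $JT_\infty$ used in \cite{HLLNR} also has the convex point of
continuity property, which is not part of the statement of
\cite[Theorem~3.7]{HLLNR}. The spaces $X_\theta$ are isomorphic to $C[0,1]$, so
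they do not replace the tree spaces when that additional property is wanted.
\end{remark}

\end{document}
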